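\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\dist}{\mathrm{dist}}

\title{Scaling asymptotics in phase space and time\\ by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Paoletti's near-graph expansion for Berezin-Toeplitz
evolution operators, in which time and phase space variables are rescaled together.
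Given the standard descriptions of the Szeg\"o kernel and of Toeplitz operators,
the proof consists of Taylor's formula in $k^{-1/2}$ and a Gaussian integral.
The expansions of the trace are then deduced.
\end{abstract}

\section{Introduction}

\subsection{Preamble}

The quantization at level $k$ of a Hamiltonian flow on a Hodge manifold has a kernel
that concentrates on the graph of the flow as $k\to+\infty$. The main theorem of
\cite{P2} (Theorem 2.1 there, Theorem \ref{thm:main} here) expands this kernel to all
orders when both points, and the time as well, are displaced at the scale $k^{-1/2}$.
The rescaled displacements may grow like $k^{1/9}$, and the $j$-th coefficient is a
polynomial in them of degree at most $3j$.

The original proof composes two Fourier integral operators with complex phase, which
brings in four auxiliary variables. Building on the fixed time analysis in \cite{P1},
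it localizes the integral with a succession of shrinking cut-offs. It then applies
stationary phase at a moving critical point, follows the degrees through the resulting
differential operators, and integrates the expansion over growing balls.

Related expansions have since been obtained in other ways. Zelditch and Zhou
\cite{ZZ1}, \cite{ZZ2} find leading terms on the diagonal by localizing and comparing
with the Bargmann-Fock model. Ioos \cite{I1}, \cite{I2} derives complete expansions and
trace formulae for a quantization by parallel transport, starting from the
off-diagonal theory of Dai, Liu, Ma and Marinescu \cite{DLM}, \cite{MM}. These two
approaches are the closest to the present one. Charles \cite{C2} and Charles and
Le Floch \cite{CL} describe such kernels by a calculus of Lagrangian states.

Our simplification is to leave the Szeg\"o kernels in the form $E^k\cdot(\text{amplitude})$
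while composing them, and to expand only once, at the end. After rescaling, the integrand
is a smooth function of $\epsilon=k^{-1/2}$, including at $\epsilon=0$, and its derivatives
are dominated by a fixed Gaussian times a polynomial. Taylor's formula in $\epsilon$ then
yields the expansion, the degree bounds and a uniform remainder together
(Lemma \ref{lem:taylor}). The proof of Theorem \ref{thm:main} uses no stationary phase
lemma, no shrinking cut-off, no prior off-graph estimate and no transport equation.

The ingredients are not new. Rescaling is classical in Laplace's method, and $k^{-1/2}$ is
treated as a continuous parameter, for rescaled operators, in \cite{DLM} and \cite{MM}.
The Gaussian integral in Lemma \ref{lem:gauss} goes back to \cite{D} and is evaluated in
\cite{P1}; we include a proof. We quote two background results, Theorems \ref{thm:szego}
and \ref{thm:toeplitz}. Neither involves a flow, and their microlocal versions are also
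the starting point of \cite{P2}. No result of \cite{P1} or \cite{P2} is used.

\subsection{The unit circle bundle and the Szeg\"o kernel}

Let $(M,J,\omega)$ be a compact K\"ahler manifold of complex dimension $d$, with metric
$\omega(\cdot,J\cdot)$ and measure $\mathrm{dV}_M=\omega^d/d!$. Fix a Hermitian holomorphic
line bundle of curvature $-2i\omega$, and let $\pi:X\to M$ be the unit circle bundle of its
dual. The circle action $r$ has generator $\partial_\theta$, and the connection form
$\alpha$ satisfies $\dd\alpha=2\pi^*\omega$. The measure $\mathrm{dV}_X$ lifts
$\mathrm{dV}_M$ and gives the fibers unit mass. Functions on $M$ are identified with
invariant functions on $X$.

Holomorphic sections of the $k$-th power of the bundle form the $k$-th isotype $H(X)_k$ of
the Hardy space of $X$. Let $\Pi_k$ be the orthogonal projector onto it, and
$\Pi=\bigoplus_k\Pi_k$. An operator and its kernel are denoted by the same symbol.
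The following is the semiclassical form of the theorem of Boutet de Monvel and Sj\"ostrand
\cite{BS}, as given in \cite{C1}; see \cite{BBS} for a direct approach.

\begin{thm}\label{thm:szego}
There are $E\in\Ci(X\times X)$ and $a_l\in\Ci(M\times M)$, with $a_0=1$ on the diagonal,
such that for every $N$, uniformly on $X\times X$,
$$
\Pi_k=\left(\frac k\pi\right)^dE^k\sum_{l<N}k^{-l}a_l+O\big(k^{d-N}\big).
$$
Here $E(r_gy,r_hz)=g\,\overline h\,E(y,z)$ and $E(y,y)=1$, while $|E(y,z)|<1$ if
$\pi(y)\ne\pi(z)$. Moreover, $\overline\partial_bE$ in the first variable and $\partial_bE$
in the second vanish to infinite order on the diagonal.
\end{thm}

\subsection{The contact flow}

For a real $f\in\Ci(M)$, define $\upsilon_f$ by $\dd f=2\,\omega(\upsilon_f,\cdot)$, and let
$\upsilon_f^\sharp$ be its horizontal lift. Let $\phi^M$ and $\phi^X$ be the flows of
$\upsilon_f$ and $\upsilon_f^\sharp-f\,\partial_\theta$. We write $m_t=\phi^M_{-t}(m)$ and
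$x_t=\phi^X_{-t}(x)$. The flow $\phi^X$ commutes with $r$ and preserves $\alpha$ and $f$,
and $\alpha$ takes the value $-f$ on its generator. Hence the map $\Phi(t,x)=x_t$ satisfies
the Poincar\'e-Cartan identity
\begin{equation}\label{eqn:cartan}
\Phi^*\alpha=\alpha+f\,\dd t\qquad\text{on }\R\times X.
\end{equation}

\subsection{Toeplitz operators and quantum evolution}

Let $R_t=\Pi\,Q_t\,\Pi$, where $Q_t$ is a smooth family of $S^1$-invariant classical
pseudodifferential operators of order zero on $X$. The reduced symbol $\varrho_t\in\Ci(M)$ is
the principal symbol of $Q_t$ evaluated on $\alpha$. We use the following standard fact
\cite{BG}, \cite{G}.

\begin{thm}\label{thm:toeplitz}
There are unique $\varrho_t^{(l)}\in\Ci(M)$, with $\varrho^{(0)}_t=\varrho_t$, such that for
every $N$, in operator norm on $H(X)_k$,
$$
R_t=\sum_{l<N}k^{-l}\,\Pi_k\,\varrho_t^{(l)}\,\Pi_k+O\big(k^{-N}\big).
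$$
The coefficients are smooth in $t$ and the estimate is locally uniform in
$t$.\footnote{This follows from the statement for a single operator. By uniqueness, the linear
map sending $Q$ to its first $N$ coefficients and to the bounded sequence
$(k^N\cdot\text{remainder})_k$ has closed graph, and so is continuous.}
\end{thm}

Following \cite{Z} and \cite{P2}, the evolution operators are
$$
U_{t,k}=R_t\circ\big(\phi^X_{-t}\big)^*\circ\Pi_k:H(X)_k\to H(X)_k.
$$
The kernel of an endomorphism $T$ of $H(X)_k$ is bounded by
$\|T\|\sup_y\Pi_k(y,y)=O(k^d\|T\|)$. We may therefore substitute Theorem \ref{thm:toeplitz}
for $R_t$, and then Theorem \ref{thm:szego} for each of the three projectors. For every $N$,
uniformly for bounded $t$, this gives
\begin{align}
U_{t,k}(y,y')&=\sum_{l<N}k^{-l}\,I_{l,k}(t,y,y')+O\big(k^{3d-N}\big),\label{eqn:sum}\\
I_{l,k}(t,y,y')&=\left(\frac k\pi\right)^{3d}\iint
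\big[E(y,p)\,E(p,q)\,E(q_t,y')\big]^k\,\mathcal G_l\;
\mathrm{dV}_X(p)\,\mathrm{dV}_X(q).\label{eqn:integral}
\end{align}
The amplitudes $\mathcal G_l$ are smooth on $\R\times M^4$ and independent of $k$, with
$$
\mathcal G_0=\varrho_t(p)\,a_0(y,p)\,a_0(p,q)\,a_0(q_t,y').
$$
The integrand is $S^1$-invariant in $p$ and in $q$, so (\ref{eqn:integral}) is an integral
over $M\times M$.

\part{Local scaling asymptotics}

\section{Near-graph asymptotics}

\subsection{Preliminaries}

We write $O_j$ for a smooth function, or a form with smooth coefficients, vanishing to order
$j$ at the origin. On $\R^{2d}=\mathbb C^d$, let $J_0$ be the complex structure, and put
$\omega_0(\bu,\bv)=-\bu^tJ_0\bv$ and
$$
\psi_2(\bu,\bv)=-i\,\omega_0(\bu,\bv)-\tfrac12\|\bu-\bv\|^2
=\bu\cdot\overline\bv-\tfrac12\|\bu\|^2-\tfrac12\|\bv\|^2.
$$

\subsubsection{Heisenberg local coordinates}

A system of Heisenberg local coordinates (HLCS) centered at $x\in X$ is a chart
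$(\theta,\bv)\mapsto x+(\theta,\bv)$ with the following properties \cite[\S1.2]{SZ}.
The circle acts by translation in $\theta$. The induced chart $\bv\mapsto m+\bv$ at $m=\pi(x)$
identifies $\mathbb C^d$ unitarily with $T_mM$. Finally,
\begin{equation}\label{eqn:alpha}
\alpha=\dd\theta+\omega_0(\bv,\dd\bv)+O_2.
\end{equation}
Geodesic normal coordinates, lifted by parallel transport along rays, are an example.
We set $x+\bv=x+(0,\bv)$, and $\psi=\log E$ near the diagonal of $X\times X$.

\begin{lem}\label{lem:phase}
In any HLCS, for $\theta,\bu,\bv$ small,
$$
\psi\big(x+(\theta,\bu),x+\bv\big)=i\theta+\psi_2(\bu,\bv)+O_3,\qquad
\Re\psi\le-\tfrac14\|\bu-\bv\|^2.
$$
\end{lem}

\begin{proof}
By equivariance we may take $\theta=0$. In view of (\ref{eqn:alpha}), the CR conditions on
$E$ read
$$
\partial\psi/\partial\overline u_j=-u_j/2,\qquad
\partial\psi/\partial v_j=-\overline v_j/2,
$$
up to errors $O_1\cdot\nabla\psi+O_2$. The function $\psi_2$ solves these equations exactly.
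So if the lowest nonzero Taylor term of $\psi-\psi_2$ had degree $\le2$, it would be a
polynomial in $(\bu,\overline\bv)$ alone. It also vanishes for $\bu=\bv$, which forces it to
be zero. This proves the first claim.

For the second, $\Re\psi$ attains its maximum $0$ at $\bu=\bv$, and its Hessian in $\bu$ is
close to $-I$.
\end{proof}

\subsubsection{Poincar\'e type data}

Fix $\tau_0\in\R$, $x\in X$, $m=\pi(x)$, and HLCS's centered at $x$ and $x_{\tau_0}$. Let $A$
be the symplectic matrix of $\dd_m\phi^M_{-\tau_0}$ in these charts, and set
$$
\upsilon=A\,\upsilon_f(m)=\upsilon_f(m_{\tau_0})\in T_{m_{\tau_0}}M.
$$
In the statement in \cite{P2} this transported vector is written $\upsilon_f(m)$.

\begin{lem}\label{lem:flow}
For $(\tau,\bv)$ small we have $(x+\bv)_{\tau_0+\tau}=x_{\tau_0}+(\Theta,V)$, where
$$
V=A\bv-\tau\upsilon+O_2,\qquad
\Theta=\tau f(m)+\tau\,\omega_0(\upsilon,A\bv)+O_3.
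$$
\end{lem}

\begin{proof}
The formula for $V$ restates the definitions of $A$ and $\upsilon$. Also,
$f(m+\bv)=f(m)+2\,\omega_0(\upsilon,A\bv)+O_2$. By (\ref{eqn:cartan}) and (\ref{eqn:alpha}),
\begin{align*}
\dd\Theta&=f(m+\bv)\,\dd\tau+\omega_0(\bv,\dd\bv)-\omega_0(V,\dd V)+O_2\\
&=f(m)\,\dd\tau+\omega_0(\upsilon,A\bv)\,\dd\tau+\tau\,\omega_0(\upsilon,A\,\dd\bv)+O_2 .
\end{align*}
Integrate from $\Theta(0)=0$.
\end{proof}

\begin{defn}[\cite{P1}, \cite{P2}]
Write the polar decomposition of $A$ as $A=OP$, and put
$$
\mathcal Q=I+P^2,\qquad \mathcal P=O\mathcal Q^{-1}O^t,\qquad
\mathcal R=O(I-P^2)\mathcal Q^{-1}J_0O^t.
$$
With $L=A\bu-\bw$, set
$$
\nu(\tau_0,m)=\sqrt{\det\mathcal Q},\qquad
\mathcal S_{\tau_0,m}(\bu,\bw)=-L^t\Big[\mathcal P+\frac i2\mathcal R\Big]L-i\,\omega_0(A\bu,\bw).
$$
\end{defn}

\begin{lem}\label{lem:gauss}
We have
$$
\int_{\R^{2d}}e^{\psi_2(\bu,\bv)+\psi_2(A\bv,\bw)}\,\dd\bv
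=\frac{(2\pi)^d}{\nu(\tau_0,m)}\,e^{\mathcal S_{\tau_0,m}(\bu,\bw)}.
$$
For $A=I$ the right hand side is $\pi^d\,e^{\psi_2(\bu,\bw)}$.
\end{lem}

\begin{proof}
Let $B=AA^t=OP^2O^t$. Then $\mathcal P=(I+B)^{-1}$, and $\mathcal R=(2\mathcal P-I)J_0$
because $O$ commutes with $J_0$. Since $B$ is symmetric and symplectic,
$J_0^tBJ_0=B^{-1}$. Therefore
$$
(I+B^{-1})^{-1}=I-\mathcal P=J_0^t\,\mathcal PJ_0,\qquad \det(I+B^{-1})=\nu^2.
$$
The substitution $\bv=\bu+A^{-1}\br$ has Jacobian one and turns the exponent into
$$
-i\,\omega_0(A\bu,\bw)-\tfrac12\|L\|^2-\br^tZ-\tfrac12\,\br^t(I+B^{-1})\,\br,
\qquad Z=L+iJ_0L\in\mathbb C^{2d}.
$$
Integration in $\br$ produces the factor $(2\pi)^d/\nu$ and replaces the last two terms by
$$
\tfrac12Z^t(I-\mathcal P)Z=\tfrac12\|L\|^2-L^t\mathcal PL-i\,L^t\mathcal PJ_0L .
$$
Finally, $L^t\mathcal PJ_0L=\frac12L^t\mathcal RL$, since $L^tJ_0L=0$.
\end{proof}

\subsubsection{Taylor's formula in the scaling parameter}

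The remainder estimate and the degree bounds both come from the next lemma.

\begin{lem}\label{lem:taylor}
Let $\Omega$ be an open ball centered at the origin of $\R^n\times\R^{n'}$, with variable
$z=(\eta,\xi)$. Let $G\in\Ci_0(\Omega)$ and $\Psi\in\Ci(\overline\Omega)$. Suppose that, for
a complex quadratic form $\Psi_2$ and some $c>0$,
$$
\Psi=\Psi_2+O_3,\qquad \Re\Psi(\eta,\xi)\le-c\,\|\eta\|^2.
$$
Then there are polynomials $\beta_j$ of degree $\le3j$ and parity $j$, with $\beta_0=G(0)$,
such that for every $N$, uniformly in $\xi\in\R^{n'}$ and $0<\epsilon\le1$,
\begin{multline*}
\epsilon^{-n}\int e^{\Psi(\eta,\epsilon\xi)/\epsilon^2}\,G(\eta,\epsilon\xi)\,\dd\eta\\
=\left(\int e^{\Psi_2(\eta,\xi)}\,\dd\eta\right)\sum_{j<N}\epsilon^j\beta_j(\xi)
+O\big(\epsilon^N(1+\|\xi\|)^{3N}\big).
\end{multline*}
If the data depend smoothly on further parameters, with $c$ fixed, then so do the $\beta_j$,
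and the estimate is locally uniform in these parameters.
\end{lem}

\begin{proof}
After the substitution $\eta\mapsto\epsilon\eta$, the left hand side is
$\int W(\epsilon,z)\,\dd\eta$, where
$$
W=e^{H}\,G(\epsilon z),\qquad
H=\frac{\Psi(\epsilon z)}{\epsilon^2}=\int_0^1(1-s)\,\Psi''(s\epsilon z)(z,z)\,\dd s,
$$
and $W=0$ if $\epsilon z\notin\Omega$. Thus $W$ is smooth for $\epsilon\in[0,1]$, and
$\Re H\le-c\|\eta\|^2$.

The derivatives $\partial_\epsilon^iH$ and $\partial_\epsilon^i[G(\epsilon z)]$ are
$O(\|z\|^{i+2})$ and $O(\|z\|^i)$. At $\epsilon=0$ they are homogeneous polynomials of
degrees $i+2$ and $i$. Now $\partial_\epsilon^jW$ is a linear combination of terms
$$
e^H\;\partial_\epsilon^{i_0}[G(\epsilon z)]\;\partial_\epsilon^{i_1}H\cdots\partial_\epsilon^{i_r}H,
\qquad i_0+\dots+i_r=j,\quad i_1,\dots,i_r\ge1,
$$
in which the degrees add up to $j+2r\le3j$. Hence
$$
|\partial_\epsilon^jW|\le C_j\,(1+\|z\|)^{3j}\,e^{-c\|\eta\|^2},\qquad
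\partial_\epsilon^jW\big|_{\epsilon=0}=j!\;e^{\Psi_2}\,W_j,
$$
where $W_j$ is a polynomial of degree $\le3j$ and parity $j$, and $W_0=G(0)$.
Taylor's formula in $\epsilon$, integrated in $\eta$, gives
$\sum_{j<N}\epsilon^j\int e^{\Psi_2}W_j\,\dd\eta$ with the stated remainder.

As $\Re\Psi_2(\cdot,0)$ is negative definite, we can complete the square:
$\Psi_2(\eta,\xi)=\Psi_2(\eta-K\xi,0)+S(\xi)$, with a complex matrix $K$ and a quadratic
form $S$. Translating the contour,
\begin{equation}\label{eqn:moments}
\int e^{\Psi_2(\eta,\xi)}\,W_j(\eta,\xi)\,\dd\eta
=e^{S(\xi)}\int e^{\Psi_2(\eta,0)}\,W_j(\eta+K\xi,\xi)\,\dd\eta .
\end{equation}
The last integral is a polynomial in $\xi$ of degree $\le3j$. It has parity $j$, because odd
monomials in $\eta$ integrate to zero. Dividing it by $\int e^{\Psi_2(\eta,0)}\dd\eta\neq0$
defines $\beta_j$. Each step is smooth and locally uniform in any parameters.
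\end{proof}

\subsection{The local scaling asymptotics}

\subsubsection{Off-graph rapid decay}

The following proposition is needed only in Part II.

\begin{prop}\label{prop:decay}
We have $U_{t,k}(y,y')=O(k^{-\infty})$, uniformly for bounded $t$ and
$\dist\big(\pi(y_t),\pi(y')\big)\ge k^{-7/18}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:phase} and compactness, $|E|\le e^{-c\,\dist^2}$, with distances taken in
$M$. The flow is Lipschitz, so by the triangle inequality the bracket in
(\ref{eqn:integral}) has modulus at most $\exp\big(-c'\,\dist(\pi(y_t),\pi(y'))^2\big)$.
Now use (\ref{eqn:sum}).
\end{proof}

\subsubsection{The near-graph asymptotic expansion}

\begin{thm}\label{thm:main}
Fix $\tau_0$, $x$ and the two HLCS's as above, and write
$\xi=(\tau,\bu,\bw)\in\R\times T_mM\times T_{m_{\tau_0}}M$. There are $\delta>0$ and
polynomials $b_j(m,\cdot)$ of degree $\le3j$ and parity $j$, with $b_0=\varrho_{\tau_0}(m)$,
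such that for every $N$, uniformly for $\|\xi\|\le\delta\sqrt k$,
\begin{align*}
&U_{\tau_0+\frac\tau{\sqrt k},\,k}\left(x+\frac\bu{\sqrt k},\,x_{\tau_0}+\frac\bw{\sqrt k}\right)\\
&\quad=e^{i\tau\sqrt k\,f(m)}\,\frac{2^d}{\nu(\tau_0,m)}\left(\frac k\pi\right)^d
e^{\mathcal S_{\tau_0,m}(\bu,\tau\upsilon+\bw)+i\tau\,\omega_0(\upsilon,\bw)}
\sum_{j<N}k^{-j/2}\,b_j(m,\xi)\\
&\qquad+O\big(k^{d-N/2}(1+\|\xi\|)^{3N}\big).
\end{align*}
In particular, for any $C>0$ the remainder is $O(k^{d-N/6})$ uniformly for
$|\tau|,\|\bu\|,\|\bw\|\le C\,k^{1/9}$. When $x$ and the charts vary smoothly, the $b_j$ are
smooth and the estimates are locally uniform.
\end{thm}

\begin{proof}
We first work with unscaled variables. In (\ref{eqn:integral}) put
$$
t=\tau_0+\tau,\quad y=x+\bu,\quad p=x+\bs,\quad q=x+\bv,\quad y'=x_{\tau_0}+\bw,
$$
and take $\eta=(\bs-\bu,\bv-\bs)\in\R^{4d}$ as the variable of integration. For $(\eta,\xi)$
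in a small ball $\Omega$, define
$$
\Psi(\eta,\xi)=\psi(y,p)+\psi(p,q)+\psi(q_t,y')-i\tau f(m).
$$
Lemma \ref{lem:phase}, applied to the first two terms, and $|E|\le1$ for the third, give
$\Re\Psi\le-\frac14\|\eta\|^2$. By Lemmas \ref{lem:phase} and \ref{lem:flow},
$\Psi=\Psi_2+O_3$ with
\begin{align*}
\Psi_2&=\psi_2(\bu,\bs)+\psi_2(\bs,\bv)+\psi_2(A\bv-\tau\upsilon,\bw)
+i\tau\,\omega_0(\upsilon,A\bv)\\
&=\psi_2(\bu,\bs)+\psi_2(\bs,\bv)+\psi_2(A\bv,\tau\upsilon+\bw)
+i\tau\,\omega_0(\upsilon,\bw).
\end{align*}
Integrating first in $\bs$ and then in $\bv$ by Lemma \ref{lem:gauss},
\begin{equation}\label{eqn:model}
\int e^{\Psi_2}\,\dd\eta=\pi^{2d}\,\frac{2^d}{\nu(\tau_0,m)}\,
e^{\mathcal S_{\tau_0,m}(\bu,\tau\upsilon+\bw)+i\tau\,\omega_0(\upsilon,\bw)}.
\end{equation}

Fix $\chi\in\Ci_0(\Omega)$ equal to $1$ near the origin, and let $\|\xi\|\le\delta$ with
$\delta$ small. As a function on $M\times M$, $\chi(\cdot,\xi)$ equals $1$ on a fixed
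neighborhood of $(m,m)$. Outside that neighborhood $|E(y,p)E(p,q)|$ is bounded by a constant
less than $1$. So inserting $\chi$ in (\ref{eqn:integral}) causes an exponentially small
error. Let $G_l$ be the product of $\chi$, $\mathcal G_l$ and the coordinate densities of
$\mathrm{dV}_M$ at $\bs$ and $\bv$. Then $G_0(0)=\varrho_{\tau_0}(m)$.

Now replace $\xi$ by $\epsilon\xi$, where $\epsilon=k^{-1/2}$. We obtain
$$
I_{l,k}=e^{i\tau\sqrt k\,f(m)}\left(\frac k\pi\right)^d\pi^{-2d}\,\epsilon^{-4d}
\int e^{\Psi(\eta,\epsilon\xi)/\epsilon^2}\,G_l(\eta,\epsilon\xi)\,\dd\eta+O(k^{-\infty}).
$$
Lemma \ref{lem:taylor} expands this, with the Gaussian factor (\ref{eqn:model}) and
polynomials $\beta^{(l)}_j$. Use (\ref{eqn:sum}) with $2d+N$ terms, and set
$b_j=\sum_{2l\le j}\beta^{(l)}_{j-2l}$. The finitely many terms containing a power
$\epsilon^{j}$ with $j\ge N$ go into the remainder, since (\ref{eqn:model}) is bounded.
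\end{proof}

\begin{rem}
For $\|\xi\|\le Ck^{1/9}$ the remainder also carries the Gaussian factor: it is
$$
O\Big(k^{d-N/2}(1+\|\xi\|)^{3N}\,e^{\Re\mathcal S_{\tau_0,m}(\bu,\tau\upsilon+\bw)}\Big)
+O(k^{-\infty}).
$$
To see this, expand to an arbitrarily high order and bound the terms with $j\ge N$ using
$k^{-1/2}(1+\|\xi\|)^3=O(k^{-1/6})$.
\end{rem}

\part{Trace scaling asymptotics}

The proof of the main theorem is complete. We now deduce from it the two global results of
\cite{P2}, Theorems 4.1 and 5.1 there.

\section{Trace asymptotics at a fixed time}

\subsection{Very clean periods}

Assume from now on that $\tau_0$ is a \emph{very clean} period. This means that each connected
component $F_a$ of the fixed locus $M_{\tau_0}$ of $\phi^M_{\tau_0}$ is a symplectic
submanifold, of dimension $2d_a$ say, with $T_pF_a=\ker(A-I)$ for $A=\dd_p\phi^M_{-\tau_0}$.
The symplectic normal space $N_p^\omega=\mathrm{im}(A-I)$ is then complementary to $T_pF_a$,
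and $\upsilon=\upsilon_f(p)$ lies in $T_pF_a$. Hence, for $\bu\in N^\omega_p$,
\begin{equation}\label{eqn:normal}
\omega_p(\upsilon,\bu)=0,\qquad
\Re\mathcal S_{\tau_0,p}(\bu,\tau\upsilon+\bu)
\le-c\,\|(A-I)\bu-\tau\upsilon\|^2\le-c'\|\bu\|^2.
\end{equation}
Over $F_a$ we have $x_{\tau_0}=r_{h_a}(x)$, and $h_a\in S^1$ is constant because the flow
preserves $\alpha$.

Let $\mathfrak Q_p^{\mathrm{nor}}$ be the form $-\mathcal S_{\tau_0,p}(\bu,\bu)$ on
$N_p^\omega$. Let $\zeta_{F_a}(p)$ and $\zeta_{N_a}(p)$ be the ratios of symplectic to
Euclidean volume on $T_pF_a$ and $N_p^\omega$, and let $\mathrm{dV}^s_{F_a}$ be the symplectic
measure on $F_a$. Taking determinants in orthonormal bases, and the square root given by the
Gaussian integral, set
$$
\kappa(p)=\frac{2^d\,\varrho_{\tau_0}(p)}{\nu(\tau_0,p)}\,\zeta_{N_a}(p)\,
\det\big(\mathfrak Q^{\mathrm{nor}}_p\big)^{-1/2}.
$$
For $\chi\in\Ci(M)$, put
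$$
\mathcal T_\chi(k,\tau)=\int_X\chi(y)\,U_{\tau_0+\tau/\sqrt k,\,k}(y,y)\,\mathrm{dV}_X(y).
$$
Thus $\mathcal T_1$ is the trace.

\begin{prop}\label{prop:reduction}
For every $N$, uniformly for $|\tau|\le Ck^{1/9}$,
$$
\mathcal T_\chi=\sum_ah_a^k\left(\frac k\pi\right)^{d_a}\sum_{l<N}k^{-l/2}
\int_{F_a}e^{i\tau\sqrt kf-\tau^2\gamma}\,K_l\;\mathrm{dV}^s_{F_a}+O\big(k^{d-N/6}\big).
$$
Here $\gamma\in\Ci(M_{\tau_0})$ satisfies $\Re\gamma\ge0$ and $\gamma=O(\|\upsilon_f\|^2)$.
Each $K_l(p,\tau)$ is smooth, and is a polynomial in $\tau$ of degree $\le3l$ and parity $l$.
The leading one is $K_0=\chi\,\kappa$.
\end{prop}

\begin{proof}
By cleanness, for $n\in M$,
$$
\dist\big(n_{\tau_0+\tau/\sqrt k},n\big)\ge c\,\dist(n,M_{\tau_0})-C'k^{-7/18}.
$$
By Proposition \ref{prop:decay}, we need only integrate over the points
$\exp_p(\bu/\sqrt k)$ with $p\in F_a$, $\bu\in N^\omega_p$ and $\|\bu\|\le Dk^{1/9}$, for a
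large constant $D$. There, $\mathrm{dV}_M$ is
$k^{d_a-d}\,\zeta_{N_a}(p)\,\dd\bu\,\mathrm{dV}^s_{F_a}(p)$ times a smooth function of
$(p,\bu/\sqrt k)$ which equals $1$ for $\bu=0$.

Apply Theorem \ref{thm:main} with $\bw=\bu$, using normal coordinates at $x$ and their
translate by $h_a$ at $x_{\tau_0}$. The coefficients do not depend on the unitary frame, by
uniqueness of asymptotic expansions. Passing from $x_{\tau_0}$ to $x$ in the second argument
contributes the factor $h_a^k$. Multiply by the Taylor expansions of $\chi$ and of the
density. The coefficient of $k^{-l/2}$ is then
$e^{\mathcal S_{\tau_0,p}(\bu,\tau\upsilon+\bu)}$ times a polynomial in $(\bu,\tau)$ of degree
$\le3l$ and parity $l$.

By (\ref{eqn:normal}), extending the integration to all of $N_p^\omega$ costs
$O(k^{-\infty})$. Completing the square as in (\ref{eqn:moments}) evaluates the integral as
$\pi^{d-d_a}e^{-\tau^2\gamma(p)}K_l(p,\tau)$, where $\gamma(p)$ is quadratic in
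$\upsilon_f(p)$ and $K_0=\chi\kappa$. Finally $\Re\gamma\ge0$, because the integral of the
Gaussian alone is bounded in $\tau$ by (\ref{eqn:normal}).
\end{proof}

\subsection{The expansion at a fixed time}

\begin{thm}
If $\tau_0$ is very clean, then $\mathrm{trace}(U_{\tau_0,k})=\sum_a\mathcal F_a(k)$, where
$$
\mathcal F_a(k)\sim h_a^k\left(\frac k\pi\right)^{d_a}\sum_{j\ge0}k^{-j}F_{aj},\qquad
F_{a0}=\int_{F_a}\kappa\;\mathrm{dV}^s_{F_a}.
$$
\end{thm}

\begin{proof}
Choose a partition of unity $(\chi_a)$ on $M$ with $\chi_a=1$ near $F_a$, and set
$\mathcal F_a=\mathcal T_{\chi_a}(k,0)$. In Proposition \ref{prop:reduction}, $K_l(p,0)=0$ for
odd $l$.
\end{proof}

\section{Trace asymptotics at rescaled times}

Suppose in addition that each $f|_{F_a}$ is a Morse-Bott function. Let $C_{ab}$ be its
connected critical manifolds, of dimension $2d_{ab}$ and with Riemannian measure
$\mathrm{dV}_{C_{ab}}$. Let $f_{ab}$ be the value of $f$ on $C_{ab}$, and let $H(f)$ be the
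transverse Hessian of $f|_{F_a}$ there, of signature $\sigma_{ab}$.

\begin{thm}
Fix $c,C>0$. Uniformly for $c\,k^{-1/9}\le|\tau|\le C\,k^{1/9}$, we have
$\mathrm{trace}\big(U_{\tau_0+\tau/\sqrt k,\,k}\big)=\sum_{a,b}\mathcal L_{ab}(k,\tau)$, where
\begin{align*}
\mathcal L_{ab}(k,\tau)\sim{}&h_a^k\,\frac{k^{(d_a+d_{ab})/2}}{\pi^{d_a}}
\left(\frac{2\pi}{|\tau|}\right)^{d_a-d_{ab}}
e^{i\tau\sqrt kf_{ab}+\frac{i\pi}4\,\mathrm{sgn}(\tau)\,\sigma_{ab}}\\
&\cdot\sum_{l,r\ge0}k^{-l/2}\,\big(\tau\sqrt k\big)^{-r}\mathcal A_{ablr}(\tau).
\end{align*}
Each $\mathcal A_{ablr}$ is a polynomial of degree $\le3l+2r$, and
$$
\mathcal A_{ab00}=\int_{C_{ab}}\kappa\;\zeta_{F_a}\,|\det H(f)|^{-1/2}\,\mathrm{dV}_{C_{ab}}.
$$
If $R_t$ is smoothing near $C_{ab}$ for $t$ near $\tau_0$, then
$\mathcal L_{ab}=O(k^{-\infty})$.
\end{thm}

\begin{rem}
For $\tau>0$ this is the formula in \cite{P2}. The absolute value and the sign, omitted there,
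are needed for $\tau<0$. The $(l,r)$ term of the sum is $O(k^{-l/6-7r/18})$.
\end{rem}

\begin{proof}
Choose a partition of unity $(\chi_{ab})$ on $M$ with $\chi_{ab}=1$ near $C_{ab}$, and set
$\mathcal L_{ab}=\mathcal T_{\chi_{ab}}$. The integrals in Proposition \ref{prop:reduction}
have real phase $f$, large parameter $\lambda=\tau\sqrt k$, and amplitude
$e^{-\tau^2\gamma}K_l$.

Apply stationary phase transversally to $C_{ab}$ \cite[Theorems 7.7.1 and 7.7.5]{H}.
The $r$-th coefficient involves at most $2r$ derivatives of the amplitude on $C_{ab}$. The
error after $R$ terms is $O(|\lambda|^{-R})$ times the $\mathcal C^{2R}$ norm of the
amplitude. Since $\Re\gamma\ge0$, that norm is $O\big((1+|\tau|)^{3l+4R}\big)$. In our range
$(1+|\tau|)^4/|\lambda|=O(k^{-1/6})$, so the error multiplied by $k^{-l/2}$ is
$O(k^{-(l+R)/6})$. This gives the expansion and its leading coefficient.

On $C_{ab}$ the vector $\upsilon_f$ is both tangent and symplectically orthogonal to $F_a$,
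so it vanishes. Hence $\gamma$ vanishes there to second order, and each factor $\tau^2$
obtained by differentiating $e^{-\tau^2\gamma}$ uses at least two derivatives. The degree
bound follows.

Finally, every coefficient is by construction linear in the jets of the $\varrho_t^{(l)}$
along $\{\tau_0\}\times C_{ab}$. This proves the last claim.
\end{proof}

\end{document}
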